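\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\providecommand{\norm}[1]{\| #1 \|}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\otimes^{\mathbb L}}

\begin{document}

\title[Extensions without admissibility]{Extensions of tempered representations
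of reductive $p$-adic groups without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 16E30, 16S10}

\begin{abstract}
Let $G$ be a reductive $p$-adic group. By work of Meyer, Schneider--Zink and Opdam--Solleveld,
its Hecke algebra $\mc H(G)$ and its Schwartz algebra $\mc S(G)$ have the same algebraic
Ext-groups when the first argument is admissible. We determine what happens for arbitrary
modules. Let $\mc R(G)$ be the rational closure of $\mc H(G)$ in $\mc S(G)$. We prove that
$\mc H(G)$ and $\mc R(G)$ have the same Ext-groups for all $\mc R(G)$-modules, that $\mc R(G)$
is the largest subalgebra of $\mc S(G)$ with this property, and that $\mc S(G)$ is faithfully
flat over it. The original comparison holds exactly for unions of admissible modules.
Both comparison theorems are proved for every convex bound on the Langlands exponents,
in particular for the $L^p$-Schwartz algebras with $0<p\leq 2$.
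\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $\mh F$, in any
characteristic. Its smooth complex representations are the nondegenerate modules over the Hecke
algebra $\mc H(G)$, and the tempered ones are those over the Schwartz algebra $\mc S(G)$.
Meyer \cite{Mey} showed that the two algebras have the same Ext-groups in categories of
complete bornological modules. Schneider and Zink \cite{ScZi} deduced that for algebraic
$\mc S(G)$-modules
\begin{equation}\label{eq:i1}
\Ext^n_{\mc H(G)}(V,W)=\Ext^n_{\mc S(G)}(V,W) \qquad \text{if $V$ is admissible.}
\end{equation}
Opdam and Solleveld \cite{OpSo1} proved both results by contracting a completed
Schneider--Stuhler resolution. As is noted in \cite{Mey} and \cite{OpSo1}, the algebraic
comparison breaks down for general $V$, already for commutative groups. This leaves out many
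natural representations, such as $\mc S(G)$ itself or the smooth vectors in a direct integral
of tempered representations.

In this paper we prove a comparison theorem with no assumption on $V$ and no topology on the
modules. Consider all square matrices $a$ over $\mc H(G)$ such that $1+a$ is invertible over
the unitization of $\mc S(G)$. The entries of the matrices $(1+a)^{-1}-1$ generate, together
with $\mc H(G)$, a subalgebra $\mc R(G)\subset\mc S(G)$, the \emph{rational closure} of
$\mc H(G)$. Our main result, Theorem \ref{thm:main}, says first of all that
\begin{equation}\label{eq:i2}
\Ext^n_{\mc H(G)}(V,W)=\Ext^n_{\mc R(G)}(V,W) \qquad
\text{for all $\mc R(G)$-modules $V,W$.}
\end{equation}
Secondly, $\mc S(G)$ is faithfully flat over $\mc R(G)$, although in general it is not flat
over $\mc H(G)$. Consequently, for \emph{all} $\mc S(G)$-modules $V$ and $W$,
\begin{equation}\label{eq:i3}
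\begin{aligned}
\Tor_n^{\mc H(G)}(\mc S(G),V)&=0 && (n>0),\\
\Ext^n_{\mc H(G)}(V,W)&=\Ext^n_{\mc S(G)}\big(\mc S(G)\otimes_{\mc H(G)}V,W\big) && (n\geq 0).
\end{aligned}
\end{equation}
So the uncompleted complex $\mc S(G)\otimes_{\mc H(G)}C_*(\mc B(G);V)$, which by
\cite[\S 3]{OpSo1} need not resolve $V$, can only go wrong in degree zero. For admissible $V$
one has $\mc S(G)\otimes_{\mc H(G)}V=V$, and \eqref{eq:i3} becomes \eqref{eq:i1}.

These statements are optimal in two ways. The equality \eqref{eq:i1} holds for all $n$ and $W$
if and only if $V$ is a union of admissible subrepresentations. And every algebra between
$\mc H(G)$ and $\mc S(G)$ that satisfies \eqref{eq:i2}, even just for $n=0$, lies in $\mc R(G)$.
We also describe $\mc R(G)$ explicitly, and find that it is Noetherian at each level.

Temperedness can be relaxed as well. To a compact convex set $\Omega$ of exponents we attach an
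algebra $\mc S_\Omega(G)$, whose irreducible modules are the representations with Langlands
exponent in $\Omega$. This covers the $L^p$-Schwartz algebras for $0<p\leq2$. We prove
\eqref{eq:i1} with its converse, the bornological comparison, and \eqref{eq:i2} for every
$\Omega$. Flatness, on the other hand, fails for some $\Omega$, as we show by an example.
We do not determine for which $\Omega\neq\{0\}$ it holds.

The analytic part of the proof is Section \ref{sec:con}. It adapts the contraction of
\cite{OpSo1}, which we make follow geodesics as in \cite{Mey}. Meyer's framework already allows
for $L^1$-estimates, and the main new content lies in the algebraic part. There we invert the
matrices $1+a$ formally, following Cohn \cite{Coh}, and pass to the derived localization of
Neeman--Ranicki \cite{NeRa} and Dwyer \cite{Dwy}. We must show that it has no higher homology.
To this end we compute its local cohomology at every prime ideal of the Bernstein centre,
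by specializing to a general closed point. At closed points we use standard filtrations.
These come from the usual formalism of highest weight categories \cite{Kle}; for graded Hecke
algebras there are related results of Kato \cite{Kat} and Chan \cite{Cha}. One of our inputs is
Meyer's vanishing theorem for the discrete series. The ordering of induced families by the norm
of a central character is taken from \cite{Sol}. Flatness ultimately rests on a theorem of
Malgrange \cite{Mal}; such results were brought to this subject in \cite{OpSo2,KaSo}.

\section{Weighted Schwartz algebras}\label{sec:alg}

As in \cite{OpSo1}, $\mc B(G)$ is the enlarged building and $U_\sigma=U_\sigma^{(e)}$,
with $e\geq1$, is the Schneider--Stuhler group \cite{ScSt} of a polysimplex $\sigma$. Its
idempotent is $e_\sigma$. We divide the central factor of $\mc B(G)$ into cubes by means of a
basis of the lattice through which $G$ acts on it. Fix a maximal split torus $T$, a special
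vertex $x_0$ in its apartment, and a minimal parabolic subgroup containing $T$.
Put $K_0=G_{x_0}$ and $K=U_{x_0}$.

We identify $\mf a=X_*(T)\otimes\R$ with its dual by an inner product invariant under the Weyl
group $W_0$. Let $\mf a^+$ be the closed dominant cone and $\rho$ half the sum of the positive
roots, with multiplicities. We write $\lambda\leq\nu$ if $\nu-\lambda$ is a nonnegative
combination of simple roots. If both are dominant, then $\lambda$ lies in the convex hull of
$W_0\nu$, so $\norm\lambda<\norm\nu$ unless $\lambda=\nu$.

Let $\mu:G\to\mf a^+$ be the Cartan projection, normalized so that
$\mr{vol}(KgK)\asymp e^{2\langle\rho,\mu(g)\rangle}$. It is the vector-valued distance from
$x_0$ to $gx_0$, and $\mu(gg')\leq\mu(g)+\mu(g')$ by \cite[4.4.4]{BrTi}. Put
$\ell(g)=1+\norm{\mu(g)}$. By \cite[\S II.1]{Wal}, Harish-Chandra's function $\Xi$ satisfies,
for some $b\in\N$,
\begin{equation}\label{eq:Xi}
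e^{-\langle\rho,\mu(g)\rangle}\ll\Xi(g)\ll e^{-\langle\rho,\mu(g)\rangle}\ell(g)^b,\qquad
\int_{K_0}\Xi(gkg')\,dk=\Xi(g)\Xi(g').
\end{equation}

Throughout, $\Omega\subset\mf a$ is a compact convex $W_0$-stable set containing $0$. Define
\[
w(g)=\max_{\lambda\in\Omega}e^{\langle\lambda,\mu(g)\rangle},\qquad \omega=w\,\Xi,\qquad
\norm f_m=\int_G|f|\,\omega\,\ell^m .
\]
The maximum is attained at a dominant $\lambda$, so $w$ is submultiplicative. Let
$\mc S_\Omega(G)$ be the space of functions $f$, biinvariant under some compact open subgroup
$U\subset K_0$, with $\norm f_m<\infty$ for all $m\in\N$. For $U$-biinvariant functions,
averaging over $U$ and \eqref{eq:Xi} give
\begin{equation}\label{eq:norm}
\norm{f*f'}_m\leq 2^m[K_0:U]\big(\norm f_m\norm{f'}_0+\norm f_0\norm{f'}_m\big).
\end{equation}
Thus $\mc S_\Omega(G)$ is a subalgebra of $\mc S_{\{0\}}(G)=\mc S(G)$. When $\Omega$ is the
convex hull of $(2/p-1)W_0\rho$, it is the $L^p$-Schwartz algebra, defined by
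$|f|\ll\Xi^{2/p}\ell^{-m}$ for all $m$. Let $\mc R_\Omega(G)$ be the rational closure of
$\mc H(G)$ in $\mc S_\Omega(G)$, defined as in the introduction.

Let $\varepsilon_K$ be the idempotent of the Bernstein centre \cite{BeDe} that cuts out the
representations generated by their $K$-invariants. For any algebra $\mc A$ between $\mc H(G)$
and $\mc S(G)$ it acts centrally on $\mc A$, and
$\varepsilon_K\mc A=\mc H(G)e_K\mc Ae_K\mc H(G)$ is Morita equivalent with $e_K\mc Ae_K$.
Each Bernstein component is captured by $\varepsilon_K$ when $e$ is large. Hence questions about
Ext and Tor reduce to the unital algebras
\[
\La=e_K\mc H(G)e_K,\qquad A=e_K\mc S_\Omega(G)e_K .
\]
We identify a representation $V=\varepsilon_KV$ with the $\La$-module $V^K$. The centre $Z$ of
$\La$ is a finitely generated algebra and $\La$ is a finite $Z$-module \cite{BeDe}.

Parabolic induction $i_P$ and Jacquet restriction $r_P$ are normalized. For an irreducible
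representation $\tau$ of a Levi subgroup, $\re\tau\in\mf a$ is the logarithm of the absolute
value of its central character. The \emph{exponents} of $\pi$ are the $\re\tau$, where $\tau$
is a constituent of $r_{\bar P}\pi$ and $\bar P$ is opposite to a standard parabolic subgroup.
We need these parts of the Langlands classification, see \cite[\S XI.2]{BoWa} and
\cite[\S VII.4]{Ren}.

\begin{prop}\label{prop:L}
Let $\pi$ be an irreducible representation.
\enuma{
\item $\pi$ is the unique irreducible quotient of a standard module $i_Q\tau$, with $\tau$
essentially tempered and $\nu(\pi):=\re\tau\in\mf a^+$. It embeds in
$\nabla(\pi):=i_{\bar Q}\tau$, which has the same constituents as $i_Q\tau$.
Every constituent $\pi'$ of $\nabla(\pi)/\pi$ has $\nu(\pi')<\nu(\pi)$.
\item $\nu(\pi)$ is an exponent of $\pi$, and every exponent of $\pi$ is $\leq\nu(\pi)$.
}
\end{prop}

We call $\pi$ \emph{$\Omega$-tempered} if $\nu(\pi)\in\Omega$. Let $\Sigma$ be the set of square
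matrices over $\La$ that are invertible over $A$. We call a $\La$-module $V$ \emph{local} if every
$s\in\Sigma$, say of size $n$, acts bijectively on $V^n$.

\begin{lem}\label{lem:spec}
\enuma{
\item A finite dimensional $\La$-module extends continuously to $A$ if and only if its
constituents are $\Omega$-tempered.
\item $GL_n(A)$ is open in $M_n(A)$. Every simple $A$-module is finite dimensional and continuous.
\item If a finitely generated $\La$-module $N$ has a nonzero map to a local module, then $N$ has
an $\Omega$-tempered simple quotient.
}
\end{lem}
\emph{Proof.} (a) Since $\norm{e_Kge_K}_m=\omega(g)\ell(g)^m$, the module extends if and only if
its matrix coefficients are $O(\omega\ell^m)$ for some $m$. Put
$h(x)=\max_{\lambda\in\Omega}\langle\lambda,x\rangle$. By Casselman's asymptotics
\cite[\S I.4]{Wal}, the bound means that $\langle\lambda,x\rangle\leq h(x)$ whenever $\lambda$
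is an exponent belonging to a standard Levi subgroup $M$ and $x\in\mf a^+$ is central in $M$.
By Proposition \ref{prop:L}.b this holds if all constituents are $\Omega$-tempered.
Conversely, suppose it holds for $\lambda=\nu(\pi)$. For $x\in\mf a^+$, the average $x_M$ of $x$
over the Weyl group of $M$ is dominant, and
$\langle\lambda,x\rangle=\langle\lambda,x_M\rangle\leq h(x_M)\leq h(x)$. As $\lambda$ is dominant,
the inequality follows for all $x\in\mf a$, so $\lambda\in\Omega$.

(b) Apply \eqref{eq:norm} to $f^k*f^k$, with $f\in M_n(A)$. It shows that the spectral radius of
$f$ for $\norm\cdot_m$ is at most that for $\norm\cdot_0$. Hence $1-f$ is invertible when
$\norm f_0$ is small. So $GL_n(A)$ is open, and maximal left ideals and primitive ideals are
closed for $\norm\cdot_0$. By density $A$ satisfies the polynomial identities of $\La$.
By the theorems of Kaplansky and Gelfand--Mazur, its primitive quotients are therefore matrix
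algebras over $\C$.

(c) Write $N=\La^n/\La^ka$ for a matrix $a$, and suppose that there is no such quotient. By (a)
and (b) the finitely generated module $A\otimes_\La N$ has no simple quotient, so it is zero.
Thus $a'a=1$ for a matrix $a'$ over $A$. If $a''$ is a matrix over $\La$ close to $a'$, then
$s=a''a\in\Sigma$. For local $V$ we get
$\Hom_\La(N,V)\subset\ker(s:V^n\to V^n)=0$. $\qquad\Box$

\section{A geodesic contraction}\label{sec:con}

Let $P_*=C_*(\mc B(G);\mc H(G)e_K)^K$ be the bimodule resolution of $\La$ from
\cite[Theorem 2.2]{OpSo1}. Here $C_n(\mc B(G);V)=\bigoplus_{\dim\sigma=n}\sigma\otimes e_\sigma V$.
Choose representatives $\sigma_i$ for the $G$-orbits of polysimplices, including $x_0$, in one
closed chamber. Then $P_n$ is the sum, over the $\sigma_i$ of dimension $n$, of the coinvariants
of the finite group $G_{\sigma_i}/U_{\sigma_i}$ in
\begin{equation}\label{eq:P}
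e_K\mc H(G)e_{\sigma_i}\otimes\C\sigma_i\otimes e_{\sigma_i}\mc H(G)e_K .
\end{equation}
Write $\varepsilon_Ke_\sigma=\sum_ju_jv_j$ with $u_j\in e_\sigma\mc H(G)e_K$ and
$v_j\in e_K\mc H(G)e_\sigma$. Every $f\in e_K\mc S_\Omega(G)e_\sigma$ equals $\sum_j(fu_j)v_j$.
Hence $e_K\mc H(G)e_\sigma$ is finitely generated projective over $\La$, and
$A\otimes_\La e_K\mc H(G)e_\sigma=e_K\mc S_\Omega(G)e_\sigma$ as Fr\'echet spaces. The same holds
on the other side. So $P_n$ is a finitely generated projective bimodule, and
\[
P_n^t:=(A\widehat\otimes A^{op})\otimes_{\La\otimes\La^{op}}P_n
\]
is obtained by completing \eqref{eq:P} to a projective tensor product of two weighted
$\ell^1$-spaces. In other words, it is the completion of $P_n$ for the seminorms
\[
q_m(x)=\inf\Big\{\sum\nolimits_j\omega(g_j)\ell(g_j)^m\norm{f_j}_m\ :\
x=\sum\nolimits_je_Kg_j(\sigma_{i_j}\otimes f_j)\Big\}.
\]

\begin{thm}\label{thm:con}
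\enuma{
\item The complex $A\leftarrow P^t_*$ has a continuous right $A$-linear contraction.
\item For complete bornological $\mc S_\Omega(G)$-modules, the bornological Ext-groups over
$\mc H(G)$ and over $\mc S_\Omega(G)$ agree.
\item If $V$ is a finite dimensional $\La$-module with $\Omega$-tempered constituents, then
$V\to A\Lo_\La V$ is a quasi-isomorphism.
}
\end{thm}
\emph{Proof.} (a) Let $\phi_\tau$ be the Whitney form of $\tau$ \cite[\S IV.27]{Whi}; for a product
of simplices we take the exterior product. It vanishes on closed polysimplices that do not
contain $\tau$. Moreover $\int_\sigma\phi_\tau=\delta_{\sigma\tau}$ and
$d\phi_\tau=\sum_{\tau'}[\tau':\tau]\phi_{\tau'}$. Let $x_0*\sigma$ be the geodesic cone on
$\sigma$ with apex $x_0$, and put
\[
\gamma(\sigma)=\sum\nolimits_\tau\gamma_{\sigma\tau}\tau,\qquad
\gamma_{\sigma\tau}=\int_{x_0*\sigma}\phi_\tau .
\]
In degree $-1$ we put $\gamma(1)=x_0$. By Stokes' theorem $\gamma$ is a $K_0$-equivariant
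contraction of the augmented chain complex of $\mc B(G)$. The cone lies in an apartment and its
volume grows linearly, so $\sum_\tau|\gamma_{\sigma\tau}|\ll\ell(g)$ for $\sigma=g\sigma_i$.

If $\gamma_{\sigma\tau}\neq0$, then $\tau$ belongs to the smallest subcomplex containing the cone.
In particular it lies in the hull of $\sigma\cup\{x_0\}$. The Iwahori decomposition in the proof
of \cite[Theorem 2.2]{OpSo1} then gives $U_\tau=(U_\tau\cap K)(U_\tau\cap U_\sigma)$. For a
$U_\sigma$-invariant vector $v$ this means $e_\tau v=e_{U_\tau\cap K}v$. Since $U_\tau\cap K$
fixes $\tau$ pointwise,
\[
(\gamma\otimes1)\,e_K(\sigma\otimes v)=\sum\nolimits_\tau\gamma_{\sigma\tau}\,
e_K(\tau\otimes e_\tau v).
\]
So $\gamma\otimes1$ is a right $\La$-linear contraction of $\La\leftarrow P_*$.

Now take $\sigma=g\sigma_i$ and $v=gf$ with $f\in e_{\sigma_i}\mc H(G)e_K$. Write a polysimplex
in the above sum as $\tau=\pm g'\sigma_j$, and put $g''=g'^{-1}g$. Then
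\[
e_K(\tau\otimes e_\tau v)=\pm e_Kg'(\sigma_j\otimes e_{\sigma_j}g''f),\qquad
\norm{e_{\sigma_j}g''f}_m\ll\omega(g'')\ell(g'')^m\norm f_m
\]
by \eqref{eq:norm}. The point $g'x_0$ is at bounded distance from the segment $[x_0,gx_0]$.
Hence $\mu(g')=t\mu(g)+O(1)$ and $\mu(g'')=(1-t)\mu(g)+O(1)$ for some $t\in[0,1]$. With
\eqref{eq:Xi} we obtain $\omega(g')\omega(g'')\ll\omega(g)\ell(g)^{2b}$. Altogether
\[
q_m\big((\gamma\otimes1)x\big)\ll q_{2m+2b+1}(x),
\]
so the contraction extends to $P_*^t$.

(b) As in \cite[\S 5]{OpSo1} it suffices to work with $K$-invariants. Tensoring $P_*$ and $P^t_*$
with $V$ gives projective resolutions of $V$ over $\La$ and over $A$. The second is induced from
the first, so they have the same bounded module maps to any $A$-module.

(c) By Lemma \ref{lem:spec}.a, $V$ is a continuous $A$-module. The complex
$P^t_*\widehat\otimes_AV$ resolves $V$ by (a), and it equals
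$A\otimes_\La(P_*\otimes_\La V)$. $\qquad\Box$

\section{Standard filtrations}\label{sec:std}

Consider pairs $d=(P,\delta)$, with $P$ a standard parabolic subgroup, $\delta$ a unitary discrete
series representation of its Levi factor $M$, and $(i_P\delta)^K\neq0$. Up to unramified twists
there are finitely many \cite[Th\'eor\`eme VIII.1.2]{Wal}. Let $\mc D$ be a set of representatives.
Let $T_d$ be the torus of unramified characters of $M$, with coordinate ring
$\mc O_d=\C[M/M^1]$ and unitary part $T_d^u$. The family
\[
I_d=i_P(\delta\otimes\mc O_d)^K
\]
is free of finite rank over $\mc O_d$, and $Z$ acts on it through a finite morphism
$p_d:T_d\to\mr{Max}\,Z$. Its fibre at $\chi$ is denoted $I_d(\chi)$ and its completion at $\chi$
is $\hat I_d(\chi)$. These two modules have the same constituents, that is, simple subquotients.

If $y\in\mr{Max}\,Z$ corresponds to a supercuspidal representation $\tau$ of a Levi subgroup,
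we put $\norm y=\norm{\re\tau}$. With $c_d=\norm{p_d(1)}$, orthogonality gives
\begin{equation}\label{eq:pyth}
\norm{p_d(\chi)}^2=c_d^2+\norm{\re\chi}^2 .
\end{equation}
For each irreducible $\pi$ we fix $(d_\pi,\chi_\pi)$ with $\re\chi_\pi=\nu(\pi)$, such that the
standard module of $\pi$ is a direct summand of $I_{d_\pi}(\chi_\pi)$. We put
$r(\pi)=\norm{\nu(\pi)}$ and $c(\pi)=c_{d_\pi}$. Any $I_d(\chi)$ has the same constituents as a
sum of standard modules with exponent in $W_0\re\chi$. By Proposition \ref{prop:L}.a and
\eqref{eq:pyth}, its constituents $\pi$ satisfy
\begin{equation}\label{eq:const}
\nu(\pi)\in\mr{conv}(W_0\re\chi),\qquad c(\pi)\geq c_d,\qquad
c(\pi)=c_d\Rightarrow\nu(\pi)\in W_0\re\chi .
\end{equation}

Fix $y\in\mr{Max}\,Z$. Let $\hat Z$ be the completion at $y$ and $\hat\La=\La\otimes_Z\hat Z$.
This is a semiperfect Noetherian ring with a finite set $\Irr_y$ of simple modules. In this
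section $\hat\La$-modules are finitely generated and Ext is taken over $\hat\La$, unless indicated
otherwise. The projective cover of $\pi$ occurs in degree $n$ of a minimal projective resolution
of $N$ exactly when $\Ext^n(N,\pi)\neq0$. Hence $\Ext^n(N,N')$ vanishes if it does so for all
constituents of $N'$. The same holds for $\Tor_n$ in either variable, and thus by duality for the
first variable of $\Ext^n(N,N')$ when $\dim N'<\infty$.

\begin{lem}\label{lem:key}
Suppose that $p_d(\chi)=y$ and $\nu=\re\chi\in\mf a^+$. Let $\pi\in\Irr_y$ and $n>0$.
\enuma{
\item If $r(\pi)\leq\norm\nu$, then $\Ext^n(\hat I_d(\chi),\pi)=0$.
\item $\Ext^n(\hat I_d(\chi),\nabla(\pi))=0$.
}
\end{lem}
\emph{Proof.} (a) By flat base change and Bernstein's second adjointness \cite[\S VI.9]{Ren},
this group is the localization at $\chi$ of the $\mc O_d$-module
$\Ext^n_M(\delta\otimes\mc O_d,r_{\bar P}\pi)$. A constituent $\tau$ of $r_{\bar P}\pi$ can only
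contribute if it has the central character of $\delta\otimes\chi$. Its Langlands exponent for $M$
is then $\nu+\lambda$, where $\lambda$ is $M$-dominant and lies in the span of the roots of $M$.
In particular $\lambda\geq0$. As $\nu+\lambda$ is an exponent of $\pi$, we have
$\nu\leq\nu+\lambda\leq\nu(\pi)$. The assumption forces $\nu=\nu(\pi)$, so $\lambda=0$ and
$\tau\otimes\chi^{-1}$ is tempered.

Now $\Ext^n_M(\delta\otimes\mc O_d,\tau)=\Ext^n_{M^1}(\delta,\tau)$. This is a finite sum of
Ext-groups from unitary twists of $\delta$ to $\tau\otimes\chi^{-1}$, taken in the category of
smooth $M$-representations with a fixed central character. In that category all higher
extensions of a discrete series representation by an irreducible tempered representation
vanish \cite{Mey}.

(b) If $r(\pi)\leq\norm\nu$, apply (a) to the constituents of $\nabla(\pi)=i_{\bar Q}\tau$.
Otherwise every constituent $\pi'$ of $\hat I_d(\chi)$ has $r(\pi')<r(\pi)$. Then $\nu(\pi)$ is not
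an exponent of $\pi'$, so $\Ext_G^*(\pi',i_{\bar Q}\tau)=\Ext^*(r_{\bar Q}\pi',\tau)=0$.
$\qquad\Box$\\[2mm]

For $X\subset\Irr_y$, let $J_X\subset\hat\La$ be the ideal generated by the primitive idempotents
of the simple modules outside $X$. Then $J_X^2=J_X$, and the modules over $B_X=\hat\La/J_X$ are
those whose constituents lie in $X$. We call $X$ \emph{saturated} if, together with $\pi$, it
contains all constituents of $I_{d_\pi}(\chi_\pi)$. An example is $X_r=\{\pi:r(\pi)\leq r\}$.

Let $\Delta(\pi)$ be the projective cover of $\pi$ over $B_{X_{r(\pi)}}$. By Lemma
\ref{lem:key}.a, $\hat I_{d_\pi}(\chi_\pi)$ is projective over this ring. It maps onto $\pi$, so
it has $\Delta(\pi)$ as a direct summand.

\begin{prop}\label{prop:filt}
\enuma{
\item The left module $\hat\La$ has a filtration of length at most $|\mc D|$ whose layers are
direct sums of modules $\Delta(\pi)$.
\item If $X$ is saturated, then $\Ext^n(J_X,\pi)=0$ for all $\pi\in X$ and $n\geq0$.
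\item If $X'\subset X$ are saturated, then $J_{X'}/J_X$ has a finite filtration by modules
$\Delta(\pi)$ with $\pi\in X\setminus X'$.
}
\end{prop}
\emph{Proof.} (a) Let $N\neq0$ be a module with $\Ext^1(N,\nabla(\pi))=0$ for all $\pi$. Let $r$ be
the least value of $r(\cdot)$ on its simple quotients. For $\pi\in X_r$ we have
$\Hom(N,\nabla(\pi)/\pi)=0$, and hence $\Ext^1(N,\pi)=0$. The submodule $N'=J_{X_r}N$ has no
quotient in $X_r$, so also $\Ext^1(N/N',\pi)=0$. Thus $N/N'$ is projective over $B_{X_r}$, and by
the choice of $r$ it is a sum of modules $\Delta(\pi)$ with $r(\pi)=r$. By Lemma \ref{lem:key}.b
in degree $2$, $N'$ satisfies the same hypothesis as $N$, with a larger $r$. Start with
$N=\hat\La$ and iterate. By \eqref{eq:pyth}, $r$ takes at most $|\mc D|$ values.

(b), (c) Let $\pi\notin X$ and $\pi'\in X$. The constituents of $\nabla(\pi')$ lie in $X$, so
$\Ext^n(\Delta(\pi),\nabla(\pi'))$ vanishes for $n=0$ as well as for $n>0$. Induction on $r(\pi')$
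gives
\begin{equation}\label{eq:orth}
\Ext^n(\Delta(\pi),\pi')=0\qquad(n\geq0).
\end{equation}
In particular $\Ext^1(\Delta(\pi),\Delta(\pi'))=0$. So we can refine and reorder the filtration
from (a), in such a way that the $\Delta(\pi)$ with $\pi\notin X$ make up a submodule $J$. The
constituents of $\hat\La/J$ lie in $X$ and $J$ has no quotient in $X$, whence $J=J_X$. Now
\eqref{eq:orth} gives (b). For (c), reorder the resulting filtration of $B_X$ once more, with
respect to $X'$. $\qquad\Box$

\begin{cor}\label{cor:ideal}
For every $c\geq0$ there is an ideal $\mf J_c=\mf J_c^2$ of $\La$ which annihilates an
irreducible $\pi$ if and only if $c(\pi)>c$.
\end{cor}
\emph{Proof.} Let $\mf I$ be the annihilator of $\bigoplus_{c_d>c}I_d$ and put
$\mf J_c=\mf I^{|\mc D|}$. For any $y$, the set $X=\{\pi\in\Irr_y:c(\pi)>c\}$ is saturated by
\eqref{eq:const}. The completion $\hat{\mf I}$ is the common annihilator of the $\hat I_d(\chi)$
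with $c_d>c$ and $p_d(\chi)=y$. Hence it contains $J_X$ and it kills $\Delta(\pi)$ for $\pi\in X$.
The filtration of Proposition \ref{prop:filt}.a induces one on $B_X$, whose layers are quotients of
sums of such $\Delta(\pi)$. Therefore $\hat{\mf J}_c\subset J_X=J_X^{|\mc D|}\subset\hat{\mf J}_c$.
Both assertions can be checked after completion. $\qquad\Box$

\section{Universal localization}\label{sec:loc}

Let $R$ be the ring obtained from $\La$ by formally inverting the matrices in $\Sigma$
\cite[Chapter 7]{Coh}. It comes with a homomorphism $R\to A$, and $\Mod(R)$ is the full
subcategory of local $\La$-modules. Our aim is to show that it has the same Ext-groups as
$\Mod(\La)$.

All complexes are graded homologically. A complex of $\La$-modules is \emph{local} if its homology
is local. It is \emph{negligible} if, in the derived category, it has no nonzero morphism to a
local complex. Every complex $N$ has a morphism $N\to LN$ to a local complex, with negligible cone,
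and this is unique up to unique isomorphism \cite{NeRa,Dwy}. We recall the construction. For
$s\in\Sigma$ let $Q_s$ be the complex $s:\La^n\to\La^n$ in degrees $1,0$. One takes the cone of the
sum of all nonzero morphisms $Q_s[k]\to N$, repeats this countably often, and passes to the
homotopy colimit. If $N$ has no homology in negative degrees, then only $k\geq-1$ occur, so
neither has $LN$. Comparing universal properties, we find
\begin{equation}\label{eq:H0}
H_0(L\La)=R .
\end{equation}
Tensoring with a bounded complex $F$ of flat $Z$-modules preserves both local and negligible
complexes. Hence
\begin{equation}\label{eq:LF}
L(N\otimes_ZF)=LN\otimes_ZF .
\end{equation}

For a prime ideal $\mf p=(z_1,\dots,z_l)$ of $Z$, consider the complexes
\[
F_{\mf p}^k=Z_{\mf p}\otimes\bigotimes\nolimits_i\big[Z\xrightarrow{z_i^k}Z\big],\qquad
F_{\mf p}=\varinjlim_kF^k_{\mf p}=Z_{\mf p}\otimes\bigotimes\nolimits_i\big[Z\to Z[z_i^{-1}]\big]
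\]
in degrees $0,\dots,-l$. For a module $N$, $H_0(N\otimes_ZF_{\mf p})$ is the $\mf p$-power torsion
of $N_{\mf p}$.

\begin{lem}\label{lem:crit}
Let $N$ be a complex of $Z$-modules. If $N\otimes_ZF_{\mf p}$ has no homology in positive degrees,
for every prime $\mf p$, then the same holds for $N$.
\end{lem}
\emph{Proof.} Otherwise, let $\mf p$ be minimal in the support of $\bigoplus_{n>0}H_n(N)$. The
homology of the truncation $\tau_{>0}N_{\mf p}$ is $\mf p$-power torsion, so tensoring with
$F_{\mf p}$ does not change it. On the other hand $\tau_{\leq0}N\otimes_ZF_{\mf p}$ lives in
degrees $\leq0$. Thus $H_n(N\otimes_ZF_{\mf p})=H_n(N)_{\mf p}$ for all $n>0$, a contradiction.
$\qquad\Box$\\[2mm]

Fix $\mf p$, with residue field $\kappa(\mf p)$ and zero set $Y\subset\mr{Max}\,Z$. The letter $E$
will denote one of the finitely many simple $\La\otimes_Z\kappa(\mf p)$-modules, and
$\mf P_E\subset\La$ its annihilator. On a $\La_{\mf p}$-module of finite length, a matrix $s$ is
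bijective as soon as it is injective. Consequently a $\mf p$-power torsion $\La_{\mf p}$-module is
local if and only if all its constituents $E$ are local. We have to find out which $E$ these are.

For a prime $\mf q\subset\mc O_d$ over $\mf p$, with zero set $Y_{\mf q}\subset T_d$, we put
\[
I_d(\mf q)=I_d\otimes_{\mc O_d}\kappa(\mf q)=(I_d/\mf qI_d)_{\mf p}.
\]
We call $(d,\mf q)$ \emph{good} if $\re\chi\in\Omega$ for at least one $\chi\in Y_{\mf q}$. A point
$y\in Y$ is \emph{general} if:
\begin{enumerate}[(i)]
\item after localization at $y$, the ideals $\mf P_E$ are pairwise comaximal and a power of
$\bigcap_E\mf P_E$ lies in $\mf p\La$;
\item for every $d$, each point of $p_d^{-1}(y)$ lies on $Y_{\mf q}$ for some $\mf q$ over $\mf p$.
\end{enumerate}
Both conditions hold on a dense open subset of $Y$, and they do not involve $\Omega$. Fix a
general $y$. By (i), every $\pi\in\Irr_y$ is killed by $\mf P_E$ for exactly one $E=E_\pi$.
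Every $E$ occurs, because $\La/\mf P_E$ is a finite faithful $Z/\mf p$-module.

\begin{lem}\label{lem:gen}
\enuma{
\item If $(d,\mf q)$ is good, then all constituents of $I_d(\mf q)$ are local.
\item Let $\pi\in\Irr_y$ and $d=d_\pi$, and let $\mf q$ lie over $\mf p$ with
$\chi_\pi\in Y_{\mf q}$. Then $E_\pi$ is a constituent of $I_d(\mf q)$. If it is local, then
$(d,\mf q)$ is good.
\item The set $X=\{\pi\in\Irr_y:E_\pi\text{ is local}\}$ is saturated.
}
\end{lem}
\emph{Proof.} (a) Take $\chi\in Y_{\mf q}$ with $\re\chi\in\Omega$. By \eqref{eq:const} and Lemma
\ref{lem:spec}.a, every $s\in\Sigma$ is invertible on $I_d(\chi)^n$. So its determinant on $I_d^n$,
an element of $\mc O_d$, does not lie in $\mf q$.

(b) The module $I_d/\mf qI_d$ embeds in $I_d(\mf q)$. It is therefore killed by a product of ideals
$\mf P_E$, with $E$ occurring in $I_d(\mf q)$. This shows:
\begin{equation}\label{eq:special}
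\text{if $\pi'$ occurs in $I_d(\chi_\pi)$, then $E_{\pi'}$ occurs in $I_d(\mf q)$.}
\end{equation}
In particular $E=E_\pi$ occurs. Choose a subquotient $N$ of $I_d/\mf qI_d$ with
$N\subset N_{\mf p}=E$. The ideal $\mf J=\mf J_{c_d}$ of Corollary \ref{cor:ideal} does not kill
$\pi$, so $\mf J\not\subset\mf P_E$ and $\mf JN\neq0$.

Suppose that $E$ is local. By Lemma \ref{lem:spec}.c, $\mf JN$ has an $\Omega$-tempered simple
quotient $\pi'$, whose central character may differ from $y$. Since $\mf J^2=\mf J$, we have
$\mf J\pi'=\pi'$, so $c(\pi')\leq c_d$. As a subquotient of $I_d/\mf qI_d$, the module $\pi'$
occurs in $I_d(\chi)$ for some $\chi\in Y_{\mf q}$. Now \eqref{eq:const} gives
$\re\chi\in W_0\nu(\pi')\subset\Omega$.

(c) Combine (b), (a) and \eqref{eq:special}. $\qquad\Box$

\begin{prop}\label{prop:LB}
With $y$ and $X$ as in Lemma \ref{lem:gen}, the quotient map $\hat\La\to B_X$ identifies
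$L(\hat\La\otimes_ZF_{\mf p})$ with $B_X\otimes_ZF_{\mf p}$.
\end{prop}
\emph{Proof.} Let $\mf K$ be the intersection of the $\mf P_E$ with $E$ local, and $\mf K'$ that of
the others. The ring $B_X/\mf K'B_X$ has no simple modules, so $\mf K'B_X=B_X$. By (i), a power of
$\mf KB_X=\mf K\mf K'B_X$ lies in $\mf pB_X$. Hence $\mf K$ acts locally nilpotently on the homology
of $B_X\otimes_ZF_{\mf p}$, and this complex is local.

It remains to see that $J_X\otimes_ZF_{\mf p}$ is negligible. By Lemma \ref{lem:gen}.c and
Proposition \ref{prop:filt}.b, the minimal resolution of $J_X$ only contains projective covers $Q$
of modules outside $X$. These are flat over $\La$ and satisfy $\mf KQ=Q$. Thus
$\La/\mf K\Lo_\La J_X=0$, and $\RHom_\La(J_X,H)=0$ for every module $H$ killed by a power of $\mf K$.

The complex $N=LJ_X\otimes_ZF^k_{\mf p}$ has no homology below degree $-l$. Its homology consists
of local $\La_{\mf p}$-modules that are killed by a power of $\mf p$, hence by a power of $\mf K$.
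As $N$ is the homotopy limit of its truncations $\tau_{\leq n}N$, we get $\RHom_\La(J_X,N)=0$.
Then also $\RHom_\La(J_X\otimes_ZF^k_{\mf p},N)=0$. But $N=L(J_X\otimes_ZF^k_{\mf p})$, so $N=0$.
In the limit over $k$ we obtain $L(J_X\otimes_ZF_{\mf p})=LJ_X\otimes_ZF_{\mf p}=0$. $\qquad\Box$

\begin{thm}\label{thm:loc}
$L\La$ is quasi-isomorphic to $R$. For all $R$-modules $V,W$ and all $n$, the natural map
$\Ext^n_R(V,W)\to\Ext^n_\La(V,W)$ is bijective.
\end{thm}
\emph{Proof.} Let $\mf p$ be any prime and $y$ a general point of its zero set. By \eqref{eq:LF}
and Proposition \ref{prop:LB},
\[
H_n(L\La\otimes_ZF_{\mf p})\otimes_Z\hat Z=H_n(B_X\otimes_ZF_{\mf p})=0\qquad(n>0).
\]
The first factor is a module over the local ring $Z_y$, over which $\hat Z$ is faithfully flat.
So it vanishes. Lemma \ref{lem:crit} and \eqref{eq:H0} give the first assertion. It follows that
$\RHom_\La(R,W)=\RHom_\La(\La,W)=W$. Hence a free resolution of $V$ over $R$ also computes
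$\Ext^n_\La(V,W)$. $\qquad\Box$

\section{Faithful flatness}\label{sec:flat}

We first record what $A\otimes_\La-$ does to the modules $E$. Here $\Omega$ is still arbitrary.

\begin{lem}\label{lem:exp}
Let $E$ be a local simple $\La\otimes_Z\kappa(\mf p)$-module. Then $A\otimes_\La E\neq0$. If $\mf p$
is not maximal, then $E\to A\otimes_\La E$ is not surjective.
\end{lem}
\emph{Proof.} By Lemma \ref{lem:gen}.b, $E$ occurs in $I_d(\mf q)$ for a good pair. Then some simple
$\La\otimes_Z\kappa(\mf q)$-subquotient $E'$ of $I_d(\mf q)$ is, over $\La$, a finite sum of copies
of $E$. It suffices to treat $E'$.

Take $\chi\in Y_{\mf q}$ with $\re\chi\in\Omega$. Complete $Z$ and $\La$ at $p_d(\chi)$, and let $X$
be the set of $\Omega$-tempered irreducibles there. By Lemma \ref{lem:spec}.a the maps from $\La$
to the finite dimensional quotients of $B_X$ extend continuously to $A$. They assemble to a
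homomorphism $A\to B_X$. By \eqref{eq:const}, $\hat I_d(\chi)$ is a $B_X$-module, and hence so is
\[
\tilde E=\hat{\mc O}_{d,\chi}\otimes_{\mc O_d}E'=
\big(\hat{\mc O}_{d,\chi}\otimes_{\mc O_d}\kappa(\mf q)\big)\otimes_{\kappa(\mf q)}E' .
\]
So the inclusion $E'\to\tilde E$ factors through $A\otimes_\La E'$, which proves the first claim.

If $\mf p$ is not maximal, take $z\in Z$ nonconstant on $Y$. The element $\exp(z)\in A$ acts on
$\tilde E$ by its Taylor series at $\chi$. The exponential of a nonconstant regular function on
$Y_{\mf q}$ is not a rational function. Therefore $\exp(z)E'\not\subset E'$ in $\tilde E$.
$\qquad\Box$\\[2mm]

For the rest of this section $\Omega=\{0\}$, and we write $S=e_K\mc S(G)e_K$ instead of $A$.
Harish-Chandra's Plancherel theorem \cite{Wal} identifies $S$ with the invariants, under a finite
groupoid of intertwining operators, in
\begin{equation}\label{eq:Pl}
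\bigoplus\nolimits_{d\in\mc D}C^\infty(T_d^u)\otimes_{\mc O_d}\mr{End}_{\mc O_d}(I_d).
\end{equation}
By averaging, $S$ is a direct summand of \eqref{eq:Pl} as a bimodule. We will also use that
$C^\infty(T^u_d)$ is flat over $\mc O_d$. This follows from \cite[Chapter VI]{Mal}, and it is a
special case of the flatness theorem of \cite{KaSo}.

\begin{thm}\label{thm:flat}
\enuma{
\item $\Tor_n^\La(S,V)=0$ for every $R$-module $V$ and all $n>0$.
\item $S$ is faithfully flat over $R$, on both sides.
\item $R$ maps isomorphically onto $\{a\in S:a\otimes1=1\otimes a\text{ in }S\otimes_\La S\}$.
}
\end{thm}
\emph{Proof.} (a) Consider the right module $I_d^\vee=\Hom_{\mc O_d}(I_d,\mc O_d)$. By the above it
suffices to show that $C^\infty(T_d^u)\otimes_{\mc O_d}\Tor_n^\La(I_d^\vee,V)=0$. An ideal of
$\mc O_d$ without zeros on $T_d^u$ generates the unit ideal of $C^\infty(T_d^u)$. So it is enough
that $\Tor_n^\La(I_d^\vee,V)$ vanishes locally at each $\chi\in T_d^u$. Equivalently, we must prove
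\begin{equation}\label{eq:torN}
\Tor_n^\La(N,V)=0\quad(n>0),\qquad\text{where }N=\hat{\mc O}_{d,\chi}\otimes_{\mc O_d}I_d^\vee .
\end{equation}
Put $y=p_d(\chi)$. The anti-automorphism $g\mapsto g^{-1}$ turns $N$ into the completed family of
the contragredient of $\delta\otimes\chi$. By Lemma \ref{lem:key}.a and duality,
$\Tor_n^{\hat\La}(N,\pi)=0$ for all tempered $\pi\in\Irr_y$. Hence \eqref{eq:torN} holds if $V$ is
replaced by a finitely generated $\La$-module whose constituents in $\Irr_y$ are tempered.

Next let $V=E$ be a local simple module over a prime $\mf p$, with zero set $Y$. Unless
$y\in Y\subset p_d(T_d)$, some element of $Z$ is zero on one of $N,E$ and invertible on the other,
and \eqref{eq:torN} is clear. So assume these inclusions. By \eqref{eq:pyth} the minimum of
$\norm\cdot$ on $Y$ is $c_d=\norm y$. By Lemma \ref{lem:gen}.b, $E$ occurs in some $I_{d'}(\mf q)$
such that $Y_{\mf q}$ contains a unitary point. As $Y=p_{d'}(Y_{\mf q})$, the same minimum equals
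$c_{d'}$. Thus $\norm y=c_{d'}$, and by \eqref{eq:pyth} \emph{every} point of $T_{d'}$ over $y$ is
unitary. Now $E$ is the localization at $\mf p$ of a subquotient of $I_{d'}$, and the constituents
of that subquotient in $\Irr_y$ are tempered. This gives \eqref{eq:torN} for $E$.

Finally let $V$ be any local module. For each $\mf p$, the homology of $V\otimes_ZF_{\mf p}$ sits in
finitely many degrees $\leq0$. It is local and $\mf p$-power torsion, so it is a union of finite
length $\La_{\mf p}$-modules with local constituents. By the previous step
$(N\Lo_\La V)\otimes_ZF_{\mf p}$ has no homology in positive degrees. Lemma \ref{lem:crit} now
yields \eqref{eq:torN}.

(b) By (a) the functor $S\otimes_R-=S\otimes_\La-$ is exact on $\Mod(R)$. Let $V\neq0$ be local and
let $\mf p$ be an associated prime of $V$ over $Z$. Then $V_{\mf p}$ contains a local simple $E$.
By Lemma \ref{lem:exp} and exactness $S\otimes_\La V_{\mf p}\neq0$, so $S\otimes_\La V\neq0$.
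For the other side, apply $g\mapsto g^{-1}$.

(c) The sequence $0\to R\to S\to S\otimes_RS$, with last map $a\mapsto a\otimes1-1\otimes a$, becomes
exact after applying $S\otimes_R-$. By (b) it is exact. $\qquad\Box$\\[2mm]

This leads to an explicit description of $R$. Let $\varepsilon_c\in S$ be the central idempotent
of the summands of \eqref{eq:Pl} with $c_d=c$. Put $Y_c=\bigcup_{c_d=c}p_d(T_d^u)$ and let $Z_c$ be
the set of $z\in Z$ without zeros on $Y_c$. Such $z$ are invertible in $\varepsilon_cS$.

\begin{cor}\label{cor:noeth}
$R=\bigoplus_cZ_c^{-1}\varepsilon_c\La$. In particular $R$ is Noetherian and finite over its centre.
\end{cor}
\emph{Proof.} An ideal $(z_1,\dots,z_l)$ of $Z$ without zeros on $Y_c$ contains the element
$\sum_iz_i^*z_i$ of $Z_c$. For $c<c'$ the closed set $\bigcup_{c_d=c'}p_d(T_d)$ misses $Y_c$, by
\eqref{eq:pyth}. So some $z\in Z_c$ kills $\varepsilon_{c'}$. Hence
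$\varepsilon_c\otimes\varepsilon_{c'}=0$ in $S\otimes_\La S$ whenever $c\neq c'$. By Theorem
\ref{thm:flat}.c, $R$ contains $z^{-1}\varepsilon_c$ for all $z\in Z_c$.

Conversely, a simple $\varepsilon_c\La$-module occurs in some $I_d(\chi)$ with $c_d=c$. If its central
character lies in $Y_c$, then it is tempered by \eqref{eq:pyth}. So for $s\in\Sigma$ the cokernel of
$s$ on $(\varepsilon_c\La)^n$ has no support on $Y_c$, and it is killed by some $z\in Z_c$. Then
$\varepsilon_cs^{-1}$ has entries in $z^{-1}\varepsilon_c\La$. $\qquad\Box$

\section{Comparison of Ext-groups}\label{sec:ext}

We return to arbitrary $\Omega$. It remains to identify $R$ with the rational closure.

\begin{lem}\label{lem:inj}
The map $R\to A$ is injective, with image $e_K\mc R_\Omega(G)e_K$.
\end{lem}
\emph{Proof.} Let $R_0$ be the universal localization for $\{0\}$. As $A\subset S$, there is a map
$R\to R_0$, and by Theorem \ref{thm:flat}.c it suffices to show that this is injective. Suppose that
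its kernel has an associated prime $\mf p$. Then
$H_0(R\otimes_ZF_{\mf p})\to H_0(R_0\otimes_ZF_{\mf p})$ is not injective.

Take $y$ general, and let $X'\subset X$ be the sets from Lemma \ref{lem:gen}.c for $\{0\}$ and for
$\Omega$. By Theorem \ref{thm:loc}, Proposition \ref{prop:LB} and the universal property of $L$,
tensoring with $\hat Z$ turns our map into
\[
H_0(B_X\otimes_ZF_{\mf p})\to H_0(B_{X'}\otimes_ZF_{\mf p}).
\]
By Proposition \ref{prop:filt}.c there is a $\pi\in X\setminus X'$ such that $\Delta(\pi)_{\mf p}$ has
$\mf p$-torsion. But $\Delta(\pi)$ is a summand of $\hat I_d(\chi_\pi)$, with $d=d_\pi$, which is
torsion-free over $\mc O_d$. Therefore $\mf p$ maps to zero in $\mc O_d$. As $\mc O_d$ is a domain
and finite over $Z$, the prime $\mf q$ in Lemma \ref{lem:gen}.b must be $0$. Then $Y_{\mf q}=T_d$
contains unitary points, so $\pi\in X'$ by Lemma \ref{lem:gen}. This is a contradiction.

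Clearly $R\subset e_K\mc R_\Omega(G)e_K$. Let $a$ be a matrix over $\mc H(G)$ with $1+a$ invertible
over the unitization of $\mc S_\Omega(G)$. Write $\varepsilon_Ka=uv$, with rectangular matrices $u$
over $\mc H(G)e_K$ and $v$ over $e_K\mc H(G)$. Then $e_K+vu\in\Sigma$ and
\[
\varepsilon_K\big((1+a)^{-1}-1\big)=-u(e_K+vu)^{-1}v .
\]
So $\varepsilon_K\mc R_\Omega(G)$ lies in the algebra $\mc H(G)R\,\mc H(G)$, whose $K$-biinvariant
part is $R$. $\qquad\Box$\\[2mm]

In particular the $\mc R_\Omega(G)$-modules are precisely the smooth representations on which all
these matrices $1+a$ act bijectively. We come to the main result, in which all modules and all
Ext-groups are purely algebraic.

\begin{thm}\label{thm:main}
Let $\Omega\subset\mf a$ be compact, convex and $W_0$-stable, with $0\in\Omega$.
\enuma{
\item For all $V,W\in\Mod(\mc R_\Omega(G))$ and all $n\geq0$, the natural map
\[
\Ext^n_{\mc R_\Omega(G)}(V,W)\to\Ext^n_{\mc H(G)}(V,W)
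\]
is bijective. This applies in particular to all $\mc S_\Omega(G)$-modules.
\item Let $V\in\Mod(\mc S_\Omega(G))$. The natural map
$\Ext^n_{\mc S_\Omega(G)}(V,W)\to\Ext^n_{\mc H(G)}(V,W)$ is bijective for all $n$ and all
$W\in\Mod(\mc S_\Omega(G))$ if and only if $V$ is a union of admissible subrepresentations.
\item $\mc S(G)$ is faithfully flat over $\mc R(G)$. The formulas \eqref{eq:i3} hold for all
$V\in\Mod(\mc R(G))$ and $W\in\Mod(\mc S(G))$.
\item Let $\mc H(G)\subset\mc A\subset\mc S(G)$ be an algebra such that every $\mc H(G)$-linear map
between $\mc A$-modules is $\mc A$-linear. Then $\mc A\subset\mc R(G)$.
}
\end{thm}
\emph{Proof.} As explained in Section \ref{sec:alg}, we may pass to $K$-invariants.

(a) This is Theorem \ref{thm:loc} together with Lemma \ref{lem:inj}.

(b) We have $\RHom_\La(V,W)=\RHom_A(A\Lo_\La V,W)$. Taking for $W$ an injective cogenerator, we see
that the comparison holds for all $n,W$ if and only if $A\Lo_\La V\to V$ is a quasi-isomorphism.
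This is the case if and only if its section
\begin{equation}\label{eq:unit}
V\to A\Lo_\La V
\end{equation}
is one. Suppose that $V$ is a union of finite dimensional $\La$-modules. These are local, so their
constituents are $\Omega$-tempered by Lemma \ref{lem:spec}.c. By Theorem \ref{thm:con}.c and
passage to the limit, \eqref{eq:unit} is a quasi-isomorphism.

If $V$ is not such a union, then $Zv$ has infinite dimension for some $v\in V$. So $V$ has a
nonmaximal associated prime $\mf p$, and $H_0(V\otimes_ZF^1_{\mf p})\neq0$. Let $H$ be the lowest
nonzero homology of this complex. It is a local module over the Artinian ring
$\La\otimes_Z\kappa(\mf p)$, so it has a local simple quotient $E$. If \eqref{eq:unit} were a
quasi-isomorphism, it would remain one after tensoring with $F^1_{\mf p}$. Then
$H\to A\otimes_\La H$ would be bijective and $E\to A\otimes_\La E$ surjective, contrary to
Lemma \ref{lem:exp}.

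(c) This follows from Theorem \ref{thm:flat} and the adjunction used in (b).

(d) The assumption says that $\La\to e_K\mc Ae_K$ is an epimorphism of rings. Hence every
$a\in e_K\mc Ae_K$ satisfies $a\otimes1=1\otimes a$ in $S\otimes_\La S$, and Theorem
\ref{thm:flat}.c applies. $\qquad\Box$\\[2mm]

One might hope that part (c) also holds for every $\Omega$. It does not.

\begin{prop}\label{prop:ex}
For $G=PGL_2(\mh F)\times\mh F^\times\times\mh F^\times$ there exists an $\Omega$ such that
$\mc S_\Omega(G)$ is not flat over $\mc R_\Omega(G)$.
\end{prop}
\emph{Proof.} Let $t_1,t_2\in Z$ be given by uniformizers of the last two factors. We use them as
coordinates for unramified characters $t$ of $\mh F^\times\times\mh F^\times$, and we use
$\log|t_1|,\log|t_2|$ as the last two coordinates on $\mf a$. Let $\Omega$ be the triangle with
vertices $(\pm\rho,0,0)$ and $(0,\log2,0)$. Consider the irreducible curve
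\[
Y=\{t\in(\C^\times)^2:t_2=8(t_1-1)(t_1-2)\},
\]
on which $(2t_1-3)^2=1+t_2/2$. The norms of $t_2^k$ grow polynomially in $k$, so the binomial series
defines a central element $u=(2t_1-3)(1+t_2/2)^{-1/2}$ of $A$. Modulo the equation of $Y$, the
element $f=(1+u)/2$ is idempotent.

Let $I$ be the standard module of $PGL_2(\mh F)$ with trivial quotient and with the Steinberg
representation $\mr{St}$ as submodule. On the circle $|t_1|=1$ the function $|8(t_1-1)(t_1-2)|$
takes the values $0$ and $48$, so $Y$ contains a unitary point. By the determinant argument of
Lemma \ref{lem:gen}.a,
\begin{equation}\label{eq:ex}
\mr{St}\boxtimes\C(Y)\subset I\boxtimes\C(Y)
\end{equation}
is an inclusion of local modules.

The $\Omega$-tempered simple quotients of $I\boxtimes\C[Y]$ are the $\mr{triv}\boxtimes t$ with
$t\in Y$ unitary. For these $2t_1-3$ has negative real part, so $u=-1$. The finitely generated
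$A$-module $f\big(A\otimes_\La(I\boxtimes\C[Y])\big)$ thus has no simple quotient, and is zero.
Hence $f$ kills $A\otimes_\La(I\boxtimes\C(Y))$.

At the point $t=((3+2^{-1/2})/2,-1)$ of $Y$ we have $u=1$, and $\mr{St}\boxtimes t$ is
$\Omega$-tempered. As in Lemma \ref{lem:exp}, expansion in Laurent series at $t$ embeds
$\mr{St}\boxtimes\C(Y)$ in an $A$-module on which $f=1$. So $f$ does not kill
$A\otimes_\La(\mr{St}\boxtimes\C(Y))$, and \eqref{eq:ex} does not remain injective after applying
$A\otimes_R-$. $\qquad\Box$

\section{Disconnected groups}

Finally, let $G$ be the group of $\mh F$-points of a linear algebraic group with reductive identity
component $G^\circ$. Take $\Omega$ such that $\mc S_\Omega(G^\circ)$ is stable under conjugation by
$G$, as is the case for all the $L^p$-Schwartz algebras. Then $\mc R_\Omega(G^\circ)$ is stable as
well. For $\mc A=\mc S_\Omega$ or $\mc R_\Omega$ we put
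$\mc A(G)=\bigoplus_{g\in G^\circ\backslash G}\mc A(G^\circ)g$.

\begin{thm}
Parts (a), (b) and (c) of Theorem \ref{thm:main} hold for $G$.
\end{thm}
\emph{Proof.} We have $\mc A(G)=\mc A(G^\circ)\otimes_{\mc H(G^\circ)}\mc H(G)$, and restriction to
$G^\circ$ preserves projective modules. Hence
\[
\mc A(G)\Lo_{\mc H(G)}V=\mc A(G^\circ)\Lo_{\mc H(G^\circ)}V
\]
for every smooth $G$-representation $V$. Parts (a) and (b) specify when this complex is
quasi-isomorphic to $V$ by multiplication. Part (c) says that for $\mc A=\mc S$ and a nonzero
$\mc R(G)$-module $V$, it is nonzero and concentrated in degree zero. Since $G^\circ$ has finite
index, $V$ is a union of admissible subrepresentations for $G$ if and only if it is so for
$G^\circ$. $\qquad\Box$

\end{document}
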